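\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}

\title{A Strategy for Maker which Builds Degenerate Graphs \\ Fast and on a Small Board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{opprob}[theo]{Open Problem}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
We consider the unbiased Maker/Breaker game in which Maker wants to claim a copy of a given $d$-degenerate graph on $n$ vertices. Feldheim and Krivelevich proved that $O(d^{11}4^{d}n)$ moves on a complete graph with $O(d^{11}4^{d}n)$ vertices are enough, and left the right dependence on $d$ open.

We show that Maker can win in $O(d^{4}(d+\log n)2^{d}n)$ moves. Since $\Omega(2^{d}n)$ moves can be necessary, this determines the worst-case length of the game up to a factor polynomial in $d$ and $\log n$. Under a weak condition on the degrees the logarithm disappears. We also determine the size of the board asymptotically: for every fixed $d$, the smallest complete graph on which Maker can build each $d$-degenerate graph on $n$ vertices has $(1+o(1))2^{d}n$ vertices. On such a board she can even build all of these graphs at once.
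\end{abstract}

\section{Introduction}

Let $G$ be a graph. In the \emph{$G$-game} on the complete graph $K_{N}$, Maker and Breaker claim one free edge per move, in turn, and Maker begins. She wins if her edges contain a copy of $G$ at some point. Two quantities measure how hard this is for her: the smallest $N$ for which she has a winning strategy, denoted by $\nu(G)$, and the number of moves she needs when $N$ is as large as she likes, denoted by $\tau(G)$.

For cliques both quantities are exponential in the number of vertices, whereas for sparse graphs they are linear. A graph is \emph{$d$-degenerate} if it has a \emph{$d$-degenerate ordering}, that is, an ordering of the vertices in which every vertex has at most $d$ earlier neighbors. For $n>d\geq 1$ let $\nu(n,d)$ and $\tau(n,d)$ be the maxima of $\nu(G)$ and $\tau(G)$ over all $d$-degenerate graphs on $n$ vertices. Beck \cite{Beck94} showed that $\nu(G)\leq d^{O(1)}3^{d}n$ if $G$ has $n$ vertices and \emph{maximum} degree $d$. For degenerate graphs the best bounds we know of are the following.

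\begin{theo} \label{theo:FK}
(Feldheim, Krivelevich \cite{FK})
Let $G$ be a $d$-degenerate graph on $n$ vertices. If $N>d^{11}2^{2d+9}n$ then Maker can win the $G$-game on $K_{N}$ in at most $d^{11}2^{2d+7}n$ moves.
\end{theo}
\noindent
Feldheim and Krivelevich also discuss a lower bound on the number of moves, and the gap that remains. If both players move at random then $d$ given vertices end up with about $N/2^{d}$ common neighbors in Maker's graph. So one may hope that the factor $4^{d}$ is too large.

\begin{opprob} \label{opprob:main}
What is the right dependence on $d$ in Theorem \ref{theo:FK}
\begin{itemize}
\item[(a)] for the number of moves?
\item[(b)] for the size of the board?
\end{itemize}
\end{opprob}
\noindent
We begin with (a). Let $v_{1},\ldots,v_{n}$ be a $d$-degenerate ordering of $G$. Let $f_{i}$ be the number of later neighbors of $v_{i}$, let $I$ be the set of those $i$ for which $v_{i}$ has at least one earlier neighbor, and put
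\[
\Lambda:=\sum_{i\in I}f_{i}\log f_{i}.
\]
(Here $\log$ is taken to base 2, and $0\log 0=0$.) Since $\sum_{i}f_{i}\leq dn$, we always have $\Lambda\leq dn\log n$.

\begin{theo} \label{theo:fast}
Let $G$ and $\Lambda$ be as above and let $M:=2^{26}d^{3}2^{d}(d^{2}n+\Lambda)$. If $N\geq 4M$ then Maker can win the $G$-game on $K_{N}$ in at most $M$ moves.
\end{theo}
\noindent
In particular $\tau(G)=O(d^{5}2^{d}n)$ whenever $\Lambda=O(d^{2}n)$. This covers all $d$-degenerate graphs of maximum degree $2^{O(d)}$. It also covers all bipartite graphs in which one side has degrees at most $d$, because listing the other side first gives $\Lambda=0$.

For (b) we obtain the exact constant. Call a graph \emph{$(n,d)$-universal} if it contains every $d$-degenerate graph on $n$ vertices.

\begin{theo} \label{theo:board}
Maker can build an $(n,d)$-universal graph on $K_{N}$ in each of the following cases.
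\begin{itemize}
\item[(i)] $N\geq 2^{18}d^{3}2^{d}n$.
\item[(ii)] $N\geq(1+\varepsilon)2^{d}n$, where $\varepsilon>0$ and $n\geq n_{0}(d,\varepsilon)$.
\end{itemize}
\end{theo}
\noindent
The closest earlier result is due to Lee \cite{Lee}. He proved that every graph of density at least $\frac12$ on $(1+\varepsilon)2^{d}n$ vertices contains all \emph{bipartite} graphs on $n$ vertices that have a large side with degrees at most $d$. This gives (ii) for those graphs. For general $G$, strategy stealing bounds $\nu(G)$ by the Ramsey number of $G$. That number is linear in $n$ \cite{Lee}, but the recent bound of Chen and Lin \cite{CL} is $2^{O(d^{2})}n$.

The lower bounds come from complete bipartite graphs. They are a routine application of the method of Erd\H{o}s and Selfridge \cite{ES}, and we prove them only to keep the paper self-contained.

\begin{prop} \label{prop:lower}
Let $g:=1+d(d+\log n)$. The $d$-degenerate graph $K_{d,n-d}$ satisfies
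\[
4\,\tau(K_{d,n-d})\geq\nu(K_{d,n-d})\geq\left(1-3\sqrt{g/n}\right)2^{d}n.
\]
\end{prop}
\noindent
Together, the three statements give the following.

\begin{coro}
For fixed $d$ and $n\to\infty$ we have $\nu(n,d)=(1+o(1))2^{d}n$. For every $d=o(\sqrt{n})$ we have
\[
\left(\tfrac14-o(1)\right)2^{d}n\;\leq\;\tau(n,d)\;\leq\;2^{26}d^{4}(d+\log n)\,2^{d}n.
\]
\end{coro}
\noindent
This settles Open Problem \ref{opprob:main}(b), and it settles (a) up to a factor polynomial in $d$ and $\log n$. In particular, $\tau(n,d)=2^{(1+o(1))d}n$ if $d\to\infty$, $d=o(\sqrt{n})$ and $\log\log n=o(d)$.

One case of (a) remains open: we do not know whether the term $\Lambda$ can be dropped. If $n$ is doubly exponential in $d$ then $\Lambda/n$ can be much larger than $2^{d}$, and for such graphs Theorem \ref{theo:FK} still gives the better bound on the number of moves.

\paragraph{Maker's Strategy}
The strategy in \cite{FK} represents each vertex of $G$ by a set of roughly $2^{d}$ vertices. For each edge of $G$, all edges between the two sets are played out, and the copy of $G$ is selected at the end. This costs roughly $4^{d}$ moves per edge.

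Our Maker commits to the image of one vertex after another. For each later vertex she keeps a set of candidates. Having chosen the image $x_{i}$ of $v_{i}$, she joins $x_{i}$ to about half of the candidates of every later neighbor of $v_{i}$. Strategies of this type are known for cliques \cite{BeckRG}. We use the form given by Gebauer \cite{Geb09} for tournaments, with one candidate set per vertex and with candidates being discarded when Breaker owns too many of their edges.

The difficulty is that a candidate set may have to wait for its turn for a time proportional to $n$. This is more than enough for Breaker to claim all edges between two waiting sets, so Maker has to defend them. But if she answers all of his moves there, he can again force her to spend $4^{d}$ moves per edge. She therefore leaves every $L$th of these moves unanswered, where $L=32d$, and spends the turn on her own construction. This lowers her share of the edges only to $\frac12-O(\frac1d)$, which costs a constant factor over $d$ halvings. In return, Breaker cannot slow her down by more than a factor $O(d)$.

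The defense uses the exponential potential of discrepancy games \cite{AKSS, FKPS}. Splitting the board into disjoint parts that are played separately is taken from \cite{FK} and \cite{Geb13}. For Theorem \ref{theo:board}, Maker builds a pseudorandom graph in the manner of Frieze, Krivelevich, Pikhurko and Szab\'o \cite{FKPS}. We then embed $G$ greedily, as in \cite{CRST}, giving special treatment to the vertices of linear degree.

\paragraph{Notation}
At a given moment of a game, $m(S)$ and $b(S)$ are the numbers of elements of a set $S$ owned by Maker and by Breaker. For vertex sets $A$ and $B$, $E(A,B)$ is the set of edges of $K_{N}$ with one end in $A$ and the other in $B$. We write $m(A,B)$ for $m(E(A,B))$ and $m(x,B)$ for $m(\{x\},B)$, and likewise for $b$. The natural logarithm is denoted by $\ln$.

\section{Balancing with Spare Moves} \label{sec:balance}

In this section the players claim elements of a finite set $X$, which may be part of a larger board. We number Breaker's moves in $X$ by $1,2,3,\ldots$. An \emph{$L$-defense} on $X$ is a rule by which Maker immediately answers each of these moves whose number is \emph{not} divisible by $L$ with one move in $X$, provided that a free element is left. She may claim further elements of $X$ at other times, but she does not have to.

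\begin{lemm} \label{lemm:balance}
Let $L\geq 8$ be an integer and let $\cF$ be a nonempty family of $k$-element subsets of $X$, where $k\geq L^{2}\ln(4|\cF|)$. There is an $L$-defense which guarantees that at every moment
\[
b(S)-m(S)\leq\frac{8k}{L}\qquad\text{for all }S\in\cF.
\]
\end{lemm}
\noindent
\emph{Proof:}
Let $\lambda:=1/L$ and $\mu:=\lambda+4\lambda^{2}$. Put
\[
\varphi(S):=(1+\lambda)^{b(S)}(1-\mu)^{m(S)},\qquad \Phi:=\sum_{S\in\cF}\varphi(S).
\]
The \emph{weight} of an element is the sum of $\varphi(S)$ over the sets $S\in\cF$ containing it. Let $W$ be the largest weight of a free element. Maker always answers with a free element of weight $W$, which lowers $\Phi$ by $\mu W$. No move of hers increases $\Phi$ or $W$. A move of Breaker adds at most $\lambda W$ to $\Phi$, and it multiplies each of $\Phi$ and $W$ by at most $1+\lambda$.

For $p\geq0$, let the $p$th \emph{period} start right after Breaker's move $pL+1$ and end right after his move $(p+1)L+1$. We claim that $\Phi$ does not increase over a complete period. Such a period contains $L-1$ answers. Let $W_{j}$ be the value of $W$ just before the $j$th of them. Each of the first $L-2$ answers is followed by one move of Breaker, and the last answer by two. Hence $\Phi$ increases by at most
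\begin{equation} \label{eq:period}
-(\mu-\lambda)\sum_{j=1}^{L-1}W_{j}+\lambda(1+\lambda)W_{L-1}.
\end{equation}
From $W_{j+1}\leq(1+\lambda)W_{j}$ we get $(1+\lambda)W_{L-1}\leq(1+\lambda)^{L}W_{j}\leq eW_{j}$ for every $j$. Therefore
\[
(\mu-\lambda)\sum_{j=1}^{L-1}W_{j}\geq\frac{4\lambda^{2}(L-1)}{e}(1+\lambda)W_{L-1}=\frac{4(1-\lambda)}{e}\cdot\lambda(1+\lambda)W_{L-1}.
\]
As $4(1-\lambda)>e$, the expression \eqref{eq:period} is not positive. This proves the claim.

So $\Phi\leq(1+\lambda)|\cF|$ at the start of every period, and $\Phi\leq(1+\lambda)^{L+1}|\cF|\leq4|\cF|$ at every moment. Thus every $S\in\cF$ satisfies
\[
b(S)\ln(1+\lambda)+m(S)\ln(1-\mu)\leq\ln(4|\cF|)\leq\lambda^{2}k.
\]
We have $\ln(1+\lambda)\geq\lambda-\lambda^{2}$. Since $\mu\leq\frac32\lambda<\frac12$, we also have $-\ln(1-\mu)\leq\mu+\mu^{2}\leq\lambda+7\lambda^{2}$. Using $b(S)+m(S)\leq k$ we obtain $\lambda(b(S)-m(S))\leq8\lambda^{2}k$. \hfill $\qed$

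\begin{coro} \label{coro:rectangles}
Let $U$ and $V$ be vertex sets of $K_{N}$, not necessarily disjoint, with $|U|\geq4$. Let $L\geq8$, $a$ and $c\leq|V|$ be positive integers with
\begin{equation} \label{eq:conditions}
a\geq2L^{2}\ln\frac{e|V|}{c}\qquad\text{and}\qquad c\geq4L^{2}\ln|U|.
\end{equation}
There is an $L$-defense on $E(U,V)$ which guarantees that at every moment
\[
b(A,B)-m(A,B)\leq\frac{8}{L}\,a|B|
\]
for all disjoint sets $A\subseteq U$ and $B\subseteq V$ with $|A|=a$ and $|B|\geq c$.
\end{coro}
\noindent
\emph{Proof:}
Let $\cF$ consist of the sets $E(A,B)$ with $A,B$ as above and $|B|=c$. We may assume that $\cF$ is nonempty. Its members have $ac$ elements, and $|\cF|\leq|U|^{a}(e|V|/c)^{c}$. By \eqref{eq:conditions},
\[
\ln(4|\cF|)\leq2a\ln|U|+c\ln\frac{e|V|}{c}\leq\frac{ac}{L^{2}}.
\]
Lemma \ref{lemm:balance} gives the claim for $|B|=c$. For a larger $B$ it follows by averaging over the $c$-element subsets of $B$. \hfill $\qed$

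\section{Building a Degenerate Graph Fast} \label{sec:fast}

\paragraph{Proof of Theorem \ref{theo:fast}}
Let
\[
L:=32d,\qquad a:=8L^{2}d,\qquad\rho:=\frac12\left(1-\frac{1}{2d}\right).
\]
Note that $\rho^{d}\geq2^{-d-1}$. For each $j\in I$ Maker reserves a set $V_{j}$ of $2^{d+1}c_{j}$ vertices. The integers $c_{j}$ are defined in increasing order of $j$ by
\begin{equation} \label{eq:sizes}
c_{j}:=a(f_{j}+1)+4L^{2}\sum_{\substack{i\in I,\ i<j\\ v_{i}v_{j}\in E(G)}}\left\lceil\log\left(2^{d+1}c_{i}\right)\right\rceil.
\end{equation}
Let $N_{0}:=\sum_{j\in I}|V_{j}|$.

\begin{obse} \label{obse:total}
$N_{0}\leq2^{19}d^{2}2^{d}(d^{2}n+\Lambda)=M/(2^{7}d)$.
\end{obse}
\noindent
\emph{Proof:}
Let $s:=\sum_{j\in I}c_{j}$. Summing \eqref{eq:sizes} and using $\sum_{i}f_{i}\leq dn$ gives
\[
s\leq16L^{2}d^{2}n+4L^{2}\sum_{i\in I}f_{i}(d+2+\log c_{i}).
\]
Since $\log z\leq z$ for all $z>0$, every $i\in I$ with $f_{i}\geq1$ satisfies
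\[
\log c_{i}\leq\log(8L^{2})+\log f_{i}+\frac{c_{i}}{8L^{2}f_{i}}.
\]
Moreover $d+2+\log(8L^{2})=d+15+2\log d\leq16d$. Hence
\[
s\leq16L^{2}d^{2}n+64L^{2}d^{2}n+4L^{2}\Lambda+\frac{s}{2}.
\]
So $s\leq160L^{2}(d^{2}n+\Lambda)\leq2^{18}d^{2}(d^{2}n+\Lambda)$, and $N_{0}=2^{d+1}s$. \hfill $\qed$

\medskip
Maker also reserves a set $R$ of $\lfloor2M\rfloor+n$ vertices for the images of the $v_{i}$ with $i\notin I$. As $N\geq4M$, all reserved sets can be chosen pairwise disjoint.

For every edge $v_{i}v_{j}$ of $G$ with $i<j$ and $i\in I$ we call $X_{ij}:=E(V_{i},V_{j})$ a \emph{field}. (Here $j\in I$ holds automatically.) The fields are pairwise disjoint. We have $a\geq2L^{2}\ln(e2^{d+1})$ and, by \eqref{eq:sizes}, $c_{j}\geq4L^{2}\ln|V_{i}|$. So Corollary \ref{coro:rectangles}, with $U=V_{i}$, $V=V_{j}$ and $c=c_{j}$, provides an $L$-defense on $X_{ij}$.

The game is divided into stages $1,\ldots,n$. The field $X_{ij}$ is \emph{guarded} from the start of the game until stage $i$ begins. For each $j\in I$ Maker keeps a \emph{candidate set} $C_{j}$, which initially equals $V_{j}$. Stage $i$ consists of three steps.

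\begin{itemize}
\item[\textbf{Step 1}] Maker selects a vertex $x_{i}$ such that
\begin{equation} \label{eq:choice}
b(x_{i},C_{j})-m(x_{i},C_{j})\leq\frac{|C_{j}|}{4d}\qquad\text{for every later neighbor $v_{j}$ of $v_{i}$.}
\end{equation}
If $i\in I$ she takes it from $C_{i}$. Otherwise she takes a vertex of $R$ that was not selected before. The $f_{i}$ sets $E(\{x_{i}\},C_{j})$ are the \emph{open stars} of this stage.

\item[\textbf{Step 2}] The players move until no open star contains a free edge.

\item[\textbf{Step 3}] For every later neighbor $v_{j}$ of $v_{i}$, Maker replaces $C_{j}$ by a set of $\lceil\rho|C_{j}|\rceil$ vertices of $C_{j}$ which are joined to $x_{i}$ in her graph.
\end{itemize}

No moves are made in Steps 1 and 3. They are carried out as soon as they are due, no matter whose turn it is. So whenever Maker has to move before the end of stage $n$, some open star has a free edge. The open stars are disjoint from each other and from all guarded fields. Maker chooses her move as follows.

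\begin{itemize}
\item[\textbf{Case 1}] Breaker's last edge lies in an open star which still has a free edge. Maker claims a free edge of that star.

\item[\textbf{Case 2}] Breaker's last edge lies in a guarded field, and the $L$-defense on that field calls for an answer. Maker plays this answer.

\item[\textbf{Case 3}] In all other situations, including her first move, Maker claims any free edge of an open star.
\end{itemize}

A move in a guarded field cannot end a stage. Hence Maker follows the $L$-defense on each field for as long as it is guarded. We first bound the number of moves, and then check that Steps 1 and 3 are always possible.

\begin{lemm} \label{lemm:time}
As long as Maker follows this strategy, she makes at most $M$ moves.
\end{lemm}
\noindent
\emph{Proof:}
Consider the position right after one of her moves. Let $p$ be the number of her moves so far that fall under Case 1 or Case 3. The set $C_{j}$ is replaced at most $d$ times, so at all times
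\begin{equation} \label{eq:candidates}
|C_{j}|\geq\rho^{d}|V_{j}|\geq c_{j}\geq4d.
\end{equation}
It follows that $\lceil\rho|C_{j}|\rceil\leq|C_{j}|/2$. The stars opened towards $C_{j}$ thus have at most $2|V_{j}|$ edges altogether, and $p\leq2N_{0}$.

Let $r_{ij}$ be the number of edges that Breaker has claimed in $X_{ij}$ while it was guarded. Every $L$th of them was followed by a move of Case 3. Therefore $\sum\lfloor r_{ij}/L\rfloor\leq p$, where the sum runs over all fields. There are $\sum_{i\in I}f_{i}\leq N_{0}$ fields, so the number of moves of Case 2 is at most
\[
\sum r_{ij}\leq L(p+N_{0})\leq3LN_{0}.
\]
In total Maker has made at most $(3L+2)N_{0}\leq2^{7}dN_{0}\leq M$ moves, by Observation \ref{obse:total}. \hfill $\qed$

\begin{lemm} \label{lemm:possible}
Maker can carry out Steps 1 and 3 in every stage.
\end{lemm}
\noindent
\emph{Proof:}
Suppose that stages $1,\ldots,i-1$ have been completed. We start with Step 1.

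Let $i\notin I$. By Lemma \ref{lemm:time} Breaker owns at most $M$ edges. So at least $n$ vertices of $R$ meet none of his edges, and one of them has not been selected yet. This vertex satisfies \eqref{eq:choice}.

Let $i\in I$, and let $v_{j}$ be a later neighbor of $v_{i}$. The field $X_{ij}$ has been guarded up to now, and $|C_{j}|\geq c_{j}$ by \eqref{eq:candidates}. As $8/L=1/(4d)$, Corollary \ref{coro:rectangles} shows that fewer than $a$ vertices $x\in V_{i}$ have $b(x,C_{j})-m(x,C_{j})>|C_{j}|/(4d)$. Hence at most $af_{i}$ vertices of $V_{i}$ violate \eqref{eq:choice}. Since $|C_{i}|\geq c_{i}>af_{i}$, a suitable $x_{i}\in C_{i}$ exists.

For Step 3, fix an open star $E(\{x_{i}\},C_{j})$. Let $m_{0}$ and $b_{0}$ be the numbers of its edges that Maker and Breaker owned when it was opened. By Case 1, Breaker gets at most one more of the remaining edges than Maker does. At the end of Step 2 she therefore owns at least
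\[
m_{0}+\frac{|C_{j}|-m_{0}-b_{0}-1}{2}\geq\frac12\left(|C_{j}|-\frac{|C_{j}|}{4d}-1\right)\geq\rho|C_{j}|
\]
edges of the star, where we used \eqref{eq:choice} and \eqref{eq:candidates}. \hfill $\qed$

\medskip
By Lemmas \ref{lemm:time} and \ref{lemm:possible}, Maker completes all $n$ stages within $M$ moves. The vertices $x_{1},\ldots,x_{n}$ are distinct. If $v_{i}v_{j}\in E(G)$ and $i<j$, then after stage $i$ all of $C_{j}$ is joined to $x_{i}$ in Maker's graph, and $x_{j}$ is later taken from $C_{j}$. So Maker owns a copy of $G$. \hfill $\qed$

\section{Building a Universal Graph on a Small Board} \label{sec:board}

We call a graph \emph{$(\delta,a,k)$-dense} if, for every set $B$ of at least $k$ vertices, fewer than $a$ vertices have less than $(1-\delta)|B|/2$ neighbors in $B$.

\begin{lemm} \label{lemm:dense}
Let $0<\delta\leq\frac12$ and $L:=\lceil16/\delta\rceil$. Let $N\geq4$, $a$ and $c\leq N$ be positive integers with
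\begin{equation} \label{eq:denseconditions}
a\geq2L^{2}\ln\frac{eN}{c},\qquad c\geq4L^{2}\ln N,\qquad c\geq\frac{a}{\delta}.
\end{equation}
Then Maker can build a $(\delta,a,2c)$-dense spanning subgraph of $K_{N}$.
\end{lemm}
\noindent
\emph{Proof:}
Maker uses the $L$-defense of Corollary \ref{coro:rectangles} with $U=V=V(K_{N})$. She plays her other moves arbitrarily, until no free edge is left. Let $|A|=a$, $|B|\geq2c$ and $B':=B\setminus A$. Since $a\leq\delta|B|/2$, we have $|B'|\geq(1-\delta/2)|B|\geq c$. All $a|B'|$ edges of $E(A,B')$ have been claimed, so
\[
m(A,B')\geq\left(1-\frac8L\right)\frac{a|B'|}{2}\geq\left(1-\frac{\delta}{2}\right)^{2}\frac{a|B|}{2}\geq(1-\delta)\frac{a|B|}{2}.
\]
Thus some vertex of $A$ has at least $(1-\delta)|B|/2$ neighbors in $B$. \hfill $\qed$

\medskip
We will embed $G$ with respect to an ordering $v_{1},\ldots,v_{n}$ that need not be $d$-degenerate, and we will require the image of $v_{i}$ to lie in a prescribed set $Y_{i}$. In this situation let $P_{i}$ be the set of earlier neighbors of $v_{i}$, and let $r_{i}$ be the number of $h<i$ with $Y_{h}\cap Y_{i}\neq\emptyset$. Let $t_{i}$ be the number of \emph{distinct} pairs
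\[
\bigl(Y_{j},\;P_{j}\cap\{v_{1},\ldots,v_{i-1}\}\bigr),
\]
where $v_{j}$ runs over the later neighbors of $v_{i}$.

\begin{lemm} \label{lemm:embed}
Let $\Gamma$ be a $(\delta,a,k)$-dense graph, let $\rho:=(1-\delta)/2$, and let $Y_{1},\ldots,Y_{n}\subseteq V(\Gamma)$. If
\begin{equation} \label{eq:embed}
\rho^{|P_{i}|}\,|Y_{i}|\geq\max\{k,\;r_{i}+at_{i}+1\}\qquad\text{for all }i,
\end{equation}
then $\Gamma$ contains a copy of $G$.
\end{lemm}
\noindent
\emph{Proof:}
We choose the images $x_{1},\ldots,x_{n}$ in this order. For a vertex $v_{j}$ that is not embedded yet, let $C_{j}$ be the set of vertices of $Y_{j}$ adjacent to the images of all its embedded neighbors. We maintain that $|C_{j}|\geq\rho^{\ell}|Y_{j}|$, where $\ell$ is the number of these neighbors. By \eqref{eq:embed}, this implies $|C_{j}|\geq k$.

When $x_{i}$ is to be chosen, the later neighbors of $v_{i}$ have at most $t_{i}$ distinct sets $C_{j}$. For each of these sets, fewer than $a$ vertices have less than $\rho|C_{j}|$ neighbors in it. At most $r_{i}$ vertices of $C_{i}$ are already in use. By \eqref{eq:embed} some vertex of $C_{i}$ is of neither kind, and we take it as $x_{i}$. \hfill $\qed$

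\paragraph{Proof of Theorem \ref{theo:board}}
Additional vertices do not hurt Maker, so in each part it suffices to treat one value of $N$ that does not exceed the stated bound.

\medskip\noindent
\emph{Part (i).} Let
\[
\delta:=\frac{1}{2d},\qquad a:=2^{13}d^{3},\qquad c:=8an,\qquad N:=2^{d+2}c=2^{18}d^{3}2^{d}n.
\]
Then $L=32d$ in Lemma \ref{lemm:dense}, so $a=2L^{2}\cdot4d$ and $c=4L^{2}\cdot16dn$. The three conditions in \eqref{eq:denseconditions} hold because
\[
\ln(e2^{d+2})\leq4d,\qquad\ln N\leq0.7\,(14+4d+n)\leq16dn,\qquad n>d.
\]
Hence Maker can build a $(\delta,a,2c)$-dense graph $\Gamma$. Given $G$, take a $d$-degenerate ordering and let $Y_{i}:=V(\Gamma)$ for all $i$. Then
\[
\rho^{|P_{i}|}|Y_{i}|\geq2^{-d-1}N=2c=16an,
\]
while $r_{i}+at_{i}+1\leq n+an$. By Lemma \ref{lemm:embed}, $\Gamma$ contains $G$.

\medskip\noindent
\emph{Part (ii).} Fix $d$ and $0<\varepsilon<1$. We show that $(1+4\varepsilon)2^{d}n$ vertices suffice for large $n$, which is enough since $\varepsilon$ is arbitrary. Choose $0<\delta\leq\frac12$ with
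\[
(1-\delta)^{d}(1+3\varepsilon)\geq1+2\varepsilon.
\]
Let $\gamma:=4^{-3d}\varepsilon$ and $c:=\lfloor\gamma n/2\rfloor$. The board consists of two disjoint vertex sets $Y$ and $Z$ with
\[
|Y|=\lceil(1+3\varepsilon)2^{d}n\rceil,\qquad|Z|=\lceil\varepsilon n\rceil.
\]
For large $n$ it has $N\leq(1+4\varepsilon)2^{d}n$ vertices. The ratio $N/c$ stays bounded as $n$ grows, so there is a \emph{constant} $a=a(d,\varepsilon)$ for which \eqref{eq:denseconditions} holds for all large $n$. Maker builds a $(\delta,a,2c)$-dense graph $\Gamma$. We claim that it is $(n,d)$-universal.

Let $G$ be given, with a $d$-degenerate ordering, and let $\theta:=\gamma/(2a)$. Let $H_{0}$ be the set of vertices of degree more than $\theta n$, so that $|H_{0}|\leq2d/\theta$. Starting from $H_{0}$, repeatedly add a vertex that has at least $2d$ neighbors in the current set, and let $H$ be the final set. It spans at least $2d(|H|-|H_{0}|)$ edges, and by degeneracy at most $d|H|$ edges. Thus $|H|\leq2|H_{0}|\leq4d/\theta$, a bound which does not depend on $n$ or $G$.

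Move $H$ to the front of the ordering, keeping the order inside $H$ and outside $H$. Call the new ordering $v_{1},\ldots,v_{n}$. A vertex of $H$ still has at most $d$ earlier neighbors. Any other vertex has fewer than $2d$ neighbors in $H$, and hence at most $3d$ earlier neighbors. Call $v_{i}$ \emph{special} if $|P_{i}|>d$. In the old ordering, a special vertex was an earlier neighbor of some vertex of $H$. So there are at most $d|H|$ special vertices. Let $Y_{i}:=Z$ if $v_{i}$ is special, and $Y_{i}:=Y$ otherwise.

We verify \eqref{eq:embed} with $k=2c$. If $v_{i}\notin H$ then $t_{i}$ is at most the degree of $v_{i}$, so $t_{i}\leq\theta n$. If $v_{i}\in H$ then $\{v_{1},\ldots,v_{i-1}\}\subseteq H$, so $t_{i}\leq2^{|H|+1}\leq\theta n$ for large $n$. In both cases $at_{i}\leq\gamma n/2$.

If $v_{i}$ is special then $r_{i}+1\leq d|H|\leq\gamma n/2$ for large $n$. As $\rho\geq\frac14$,
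\[
\rho^{|P_{i}|}|Z|\geq4^{-3d}\varepsilon n=\gamma n\geq\max\{2c,\;r_{i}+at_{i}+1\}.
\]
If $v_{i}$ is not special then $r_{i}+1\leq n$, and
\[
\rho^{|P_{i}|}|Y|\geq(1-\delta)^{d}(1+3\varepsilon)n\geq(1+2\varepsilon)n\geq\max\{2c,\;r_{i}+at_{i}+1\}.
\]
By Lemma \ref{lemm:embed}, $\Gamma$ contains $G$. \hfill $\qed$

\section{Blocking a Complete Bipartite Graph} \label{sec:lower}

\begin{obse} \label{obse:simulate}
Every graph $G$ without isolated vertices satisfies $\nu(G)\leq4\tau(G)$.
\end{obse}
\noindent
Indeed, during the first $\tau(G)$ rounds the two players touch at most $4\tau(G)$ vertices. So Maker can run her fastest strategy on $K_{4\tau(G)}$: whenever a new vertex is touched on the real board or on the imagined large board, she identifies it with an untouched vertex of the other one.

\paragraph{Proof of Proposition \ref{prop:lower}}
By Observation \ref{obse:simulate} only the second inequality needs a proof. Let $\eta:=\sqrt{g/n}$ and suppose that Maker wins the $K_{d,n-d}$-game on $K_{N}$. We may assume that $\eta<\frac13$ and $N\leq2^{d}n$. The latter gives $2N^{d}\leq2^{g}$. Let $t:=\lceil\eta n\rceil$. Since $d+1\leq g\leq\eta n$, we have $d+t\leq2\eta n$.

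Consider all pairs $(A,B)$ of disjoint vertex sets with $|A|=d$ and $|B|=t$. Give such a pair the value $0$ if $b(A,B)>0$, and the value $2^{m(A,B)-dt}$ otherwise. After Maker's first move the total value is at most $2N^{d+t}2^{-dt}/t!$. Breaker always claims a free edge for which the pairs using that edge have the largest total value. Maker's next move then gains no more than he has just destroyed, so the bound holds until the end of the game.

A copy of $K_{d,n-d}$ in Maker's graph yields at least $\binom{n-d}{t}\geq(n-d-t)^{t}/t!$ pairs of value $1$. Therefore $(n-d-t)^{t}\leq2^{g}(N/2^{d})^{t}$. As $g/t\leq\eta$, we conclude that
\[
\frac{N}{2^{d}}\geq2^{-\eta}(n-d-t)\geq(1-\eta)(1-2\eta)n\geq(1-3\eta)n.
\]
\hfill $\qed$

\end{document}
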